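\documentclass[12pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}

\title{A short proof of the superrigidity of cyclic triple spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Cheltsov's theorem that a cyclic triple
cover of $\PP^{2n}$, $n\ge 2$, with a nodal branch hypersurface of
degree $3n$ is birationally superrigid. One test curve excludes the
singular points, and one intersection number excludes all centres of
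codimension two, for every $n$ at once.
\end{abstract}

\maketitle

\section{Introduction.}
\label{sec:intro}

A smooth Fano variety\footnote{We work over $\CC$. Varieties are
normal, and outside Section~\ref{sec:prelim} they are projective.}
carries no nonzero holomorphic forms of positive degree, so its
nonrationality has to be detected by other means. Iskovskikh and Manin
\cite{IsMa} did this for the quartic threefold by studying the
singularities of linear systems. Their method gives much more than
nonrationality. We express its conclusion in the form used in
\cite{Ch}.

\begin{definition}
\label{def:superrigid}
Let $X$ be a Fano variety with terminal $\QQ$-factorial singularities
and Picard group $\ZZ$. We call $X$ \emph{birationally superrigid} if
\begin{enumerate}
\item no variety $Y$ birational to $X$ has a fibration $Y\to T$ with
$0<\dim T<\dim Y$ whose generic fibre is smooth of Kodaira dimension
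$-\infty$;
\item every birational map from $X$ to a Fano variety with terminal
$\QQ$-factorial singularities and Picard group $\ZZ$ is an
isomorphism; in particular, $\mathrm{Bir}(X)=\mathrm{Aut}(X)$.
\end{enumerate}
\end{definition}

Covers of projective spaces of index one are a classical source of
such varieties. Double covers are treated in \cite{Pu89} and
\cite{ChD}, and general cyclic covers in \cite{Pu04}. Our purpose is
to simplify the proof of the following theorem, which Cheltsov
\cite{Ch} proved for ordinary double points.

\begin{theorem}
\label{thm:main}
Let $n\ge 2$, and let $S\subset\PP^{2n}$ be a hypersurface of degree
$3n$ with at most ordinary double points or, more generally, with at
most isolated double points whose tangent cones have rank at least
$4$. Let $\pi\colon X\to\PP^{2n}$ be the cyclic triple cover with
branch divisor $S$. Then $X$ is a Fano variety with terminal
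$\QQ$-factorial singularities and $\mathrm{Pic}(X)\cong\ZZ$. It is
birationally superrigid and nonrational. The group $\mathrm{Bir}(X)$
is finite, and $\mathrm{Bir}(X)\cong\ZZ_3$ if $S$ is general.
\end{theorem}

\begin{remark}
\label{rem:equation}
Let $f$ be the equation of $S$, which is irreducible because $S$ has
isolated singularities. By Kummer theory, $X$ is the hypersurface
$$
y^3=f(x_0,\ldots,x_{2n})
$$
in $\PP(1^{2n+1},n)$, and $\pi$ forgets the coordinate $y$ of weight
$n$. If $H$ is the pull-back of a hyperplane, then $H^{2n}=3$ and
$K_X\sim-(2n+1)H+2nH=-H$.
\end{remark}

As usual, one has to show that a movable linear system
$\MM\subset|dH|$ has no maximal singularity. The classical
$4d^2$-inequality deals at once with every possible centre except the
singular points of $X$ and the subvarieties of codimension two. These
two cases make up almost all of the proof in \cite[\S5]{Ch}, and we
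replace the argument in both.

At a singular point, Corti's inequality \cite[Theorem~3.10]{Co00}
forces $\MM$ to vanish to order $m>d$. In \cite{Ch} the preimage of a
general line through the node gives $m\le 3d/2$. The remaining range is
excluded by locating the centre on the blow up and analysing the
self-intersection of $\MM$ there, case by case. We take the line inside
the tangent cone of $S$. Its preimage has a triple point, which gives
$m\le d$, and no range remains. This is an instance of Pukhlikov's
technique of hypertangent divisors (see \cite[Lemma~2]{Pu04} and
\cite[\S3]{Pu08}). Lines of triple contact occur in \cite{Ch} in
another step, and a test curve is played against Corti's inequality for
double spaces in \cite{ChD}. Today one could also quote the extension
of the $4d^2$-inequality to quadratic singularities (see \cite{EP},
\cite{Pu15} and \cite[Proposition~2.5]{Pu23}). That result is proved by
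counting multiplicities along the whole chain of blow ups that resolves
the valuation, and we do not use it.

In codimension two, \cite{Ch} first reduces to $n=2$ by a
cohomological argument. It then treats separately the centres lying
over $S$, over a plane and over a quadric. We observe that a general
curve section of the centre is always cut out by equations of degree at
most $n$. A single test class then works for all $n$, whatever the
position of the centre relative to $S$. The test class method comes
from \cite{IsMa}. It is applied to curves on weighted hypersurfaces in
\cite{CPR}, and our class is the one used in the last two cases of
\cite{Ch} when $n=2$.

Section~\ref{sec:prelim} states the general results that we quote and
proves the form of Corti's inequality that we need.
Section~\ref{sec:NF} recalls the Noether--Fano--Iskovskikh argument.
Superrigidity is proved in Section~\ref{sec:proof}, and the assertions
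about $\mathrm{Bir}(X)$ in Section~\ref{sec:aut}.

\section{Preliminary results.}
\label{sec:prelim}

We follow \cite{KM} for singularities of pairs. For an exceptional
prime divisor $F$ over a Gorenstein variety $Y$, we write $a(F)$ for
its discrepancy. Its discrepancy with respect to a pair $(Y,B)$ is then
$a(F)-\ord_F(B)$. A linear system $\MM$ is \emph{movable} if it has no
fixed components. The numbers $\ord_F(\MM)$ and $\mult_Z(\MM)$ are
those of a general member.

The first quoted result is inversion of adjunction, due to Shokurov and
Koll\'ar (see \cite[Theorem~5.50]{KM}).

\begin{theorem}
\label{thm:adjunction}
Let $Y$ be a Gorenstein variety, $T\subset Y$ a normal prime Cartier
divisor, and $B$ an effective $\QQ$-Cartier $\QQ$-divisor whose support
does not contain $T$. If $(T,B|_T)$ is klt, then $(Y,T+B)$ is plt near
$T$. In particular, $(Y,tT+B)$ is klt near $T$ for $0\le t<1$.
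\end{theorem}

The second concerns smooth varieties only. Its first assertion is
elementary. The other is the $4d^2$-inequality of Iskovskikh, Manin and
Pukhlikov (see \cite{Pu00} and \cite[\S3]{Co00}).

\begin{theorem}
\label{thm:4d2}
Let $\MM$ be a movable linear system on a smooth variety, let $d>0$,
and let $Z$ be the centre of an exceptional divisor $F$ with
$\ord_F(\MM)>d\,a(F)$. Then $\mult_Z(\MM)>d$. If $Z$ has codimension at
least $3$, then $\mult_Z(M_1\cdot M_2)>4d^2$ for general
$M_1,M_2\in\MM$.
\end{theorem}

The third is due to Grothendieck (see
\cite[XI, Corollaire~3.14]{SGA2} and \cite{CL}).

\begin{theorem}
\label{thm:UFD}
A Noetherian local complete intersection ring that is regular at all
primes of height at most $3$ is a unique factorization domain.
\end{theorem}

For an effective Cartier divisor $D$ and a point $P$, let $\ord_P(D)$
be the largest $m$ such that a local equation of $D$ lies in
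$\mathfrak{m}_P^m$. The next lemma is essentially
\cite[Theorem~3.10]{Co00}. We prove it by cutting down to a conic.

\begin{lemma}
\label{lem:double}
Let $Y\subset\mathbb{A}^{N+1}$, $N\ge 3$, be a hypersurface with an
isolated double point at the origin $P$, whose tangent cone $q=0$ has
rank at least $4$. Let $F$ be a divisor over $Y$ with centre $P$. Then
$a(F)>0$, and every effective Cartier divisor $D$ on $Y$ satisfies
$$
\ord_F(D)\le\ord_P(D)\,a(F).
$$
\end{lemma}

\begin{proof}
We work near $P$. Put $m=\ord_P(D)$, and fix a rational $c\ge 0$ with
$cm<1$. The divisor $D$ is cut out by a polynomial
$g_m+g_{m+1}+\cdots$, where $g_i$ is a form of degree $i$. By the
maximality of $m$, the irreducible form $q$ does not divide $g_m$.

Cutting by general hyperplanes through $P$, we get a chain
$$
Y=Y_N\supset Y_{N-1}\supset\cdots\supset Y_2,\qquad \dim Y_k=k.
$$
By Bertini's theorem each $Y_k$ is a hypersurface with an isolated
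singularity, so it is normal and Gorenstein. The projectivized tangent
cone of $Y_3$ is a smooth quadric $\PP^1\times\PP^1$. On it $g_m$ cuts
out a divisor of bidegree $(m,m)$, whose coefficients are therefore at
most $m$. The projectivized tangent cone $C$ of $Y_2$ is a general
plane section of this quadric. Hence every zero of $g_m|_C$ has order
at most $m$.

Let $\sigma\colon\widetilde Y_2\to Y_2$ be the blow up of the
$A_1$-point $P$. The surface $\widetilde Y_2$ is smooth, the
exceptional curve is $C$, and
$$
\sigma^*(K_{Y_2}+cD|_{Y_2})=K_{\widetilde Y_2}+cmC+c\widetilde D,
$$
where $\widetilde D$ is effective and $\widetilde D|_C$ is the divisor
of $g_m|_C$. The pair $(C,c\widetilde D|_C)$ is klt, since its
coefficients are at most $cm<1$. By Theorem~\ref{thm:adjunction}, the
pair $(\widetilde Y_2,cmC+c\widetilde D)$ is klt near $C$, that is,
$(Y_2,cD|_{Y_2})$ is klt.

Now apply Theorem~\ref{thm:adjunction} to $Y_{k-1}\subset Y_k$ for
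$k=3,\ldots,N$ in turn. The last step shows that $(Y,Y_{N-1}+cD)$ is
plt. Since $P\in Y_{N-1}$, this gives
$$
a(F)-c\ord_F(D)>\ord_F(Y_{N-1})-1\ge 0.
$$
Taking $c=0$ proves the first assertion. The second is trivial if
$m=0$, and otherwise follows on letting $c$ tend to $1/m$.
\end{proof}

\section{The Noether--Fano--Iskovskikh criterion.}
\label{sec:NF}

The following criterion is standard (see \cite{IsMa}, \cite{Co95} and
\cite[\S4]{Ch}). We recall the argument because
Definition~\ref{def:superrigid} allows fibrations that are not Mori
fibre spaces.

\begin{theorem}
\label{thm:NF}
Let $X$ be a terminal Fano variety with
$\mathrm{Cl}(X)=\mathrm{Pic}(X)=\ZZ K_X$. Suppose that
$\ord_F(\MM)\le d\,a(F)$ for every $d\ge 1$, every movable linear
system $\MM\subset|-dK_X|$ and every exceptional divisor $F$ over $X$.
Then $X$ is birationally superrigid.
\end{theorem}

\begin{proof}
Resolve a birational map $\rho\colon X\dashrightarrow Y$ by birational
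morphisms $\alpha\colon W\to X$ and $\beta\colon W\to Y$ with $W$
smooth. If $|L|$ is a free linear system of positive dimension on $W$,
then $\MM=\alpha_*|L|$ is movable and lies in $|-dK_X|$ for some
$d\ge 1$. Summing over the $\alpha$-exceptional divisors, we get
\begin{equation}
\label{eq:NF}
dK_W+L\sim\sum_F\big(d\,a(F)-\ord_F(\MM)\big)F\ge 0.
\end{equation}

Suppose that $Y\to T$ is a fibration with $0<\dim T<\dim Y$, and let
$L$ be the pull-back of a very ample divisor on $T$. Restricting
\eqref{eq:NF} to the generic fibre $G$ of $W\to T$ gives
$|dK_G|\ne\emptyset$. This proves condition (1) of
Definition~\ref{def:superrigid}.

Suppose that $Y$ is as in condition (2), and let $L=\beta^*(-kK_Y)$
with $-kK_Y$ very ample. Applying $\beta_*$ to \eqref{eq:NF} gives
$k\ge d$. As $Y$ is terminal, $kK_W+L\sim B$ for an effective divisor
$B$ that contains every $\beta$-exceptional divisor. The effective
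divisor $\alpha_*B\sim(k-d)K_X$ must be zero, because $-K_X$ is ample.
So every $\beta$-exceptional divisor is $\alpha$-exceptional. Each of
$\alpha$ and $\beta$ contracts exactly
$\operatorname{rk}\mathrm{Cl}(W)-1$ prime divisors, so they contract
the same ones. Thus $\rho$ is an isomorphism in codimension one. It
identifies the anticanonical rings of $X$ and $Y$, and hence is an
isomorphism.
\end{proof}

\section{Birational superrigidity.}
\label{sec:proof}

From now on $X$, $S$, $f$ and $H$ are as in Theorem~\ref{thm:main} and
Remark~\ref{rem:equation}. The singular points of $X$ are the points
over the singular points of $S$. If $P$ is one of them, then in affine
coordinates centred at $\pi(P)$ the equation of $X$ is
\begin{equation}
\label{eq:local}
y^3=q(x_1,\ldots,x_{2n})+(\text{terms of degree at least $3$ in }
x_1,\ldots,x_{2n}),
\end{equation}
where $q$ is a quadratic form of rank at least $4$. (For an ordinary
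double point of $S$ the rank is $2n$.) So Lemma~\ref{lem:double}
applies at $P$, and $X$ is a terminal Fano variety.

\begin{lemma}
\label{lem:factorial}
One has $\mathrm{Cl}(X)=\mathrm{Pic}(X)=\ZZ H$.
\end{lemma}

\begin{proof}
Let $R=\CC[x_0,\ldots,x_{2n},y]/(y^3-f)$, and let $\mathfrak{m}$ be its
homogeneous maximal ideal. The cone $\operatorname{Spec}R$ has
dimension $2n+1\ge 5$, and its singular locus has dimension at most
$1$. By Theorem~\ref{thm:UFD}, the ring $R_{\mathfrak{m}}$ is
factorial. A prime divisor on $X$ is given by a homogeneous prime
$\mathfrak{p}\subset R$ of height one. Since
$\mathfrak{p}R_{\mathfrak{m}}$ is principal, the space
$\mathfrak{p}/\mathfrak{m}\mathfrak{p}$ is one-dimensional. By the
graded Nakayama lemma, $\mathfrak{p}$ is generated by one homogeneous
element. So the divisor lies in $|kH|$ for some $k$.
\end{proof}

Assume, for a contradiction, that superrigidity fails. By
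Theorem~\ref{thm:NF}, there are a movable linear system
$\MM\subset|dH|$ and an exceptional divisor $F$ over $X$ with
\begin{equation}
\label{eq:max}
\ord_F(\MM)>d\,a(F).
\end{equation}
Let $Z\subset X$ be the centre of $F$.

\begin{lemma}
\label{lem:singular}
The centre $Z$ meets the smooth locus of $X$.
\end{lemma}

\begin{proof}
Otherwise $Z$ is a singular point $P$. Take a general $M\in\MM$ and put
$m=\ord_P(M)$. Then $m>d$ by \eqref{eq:max} and
Lemma~\ref{lem:double}.

In the coordinates of \eqref{eq:local}, let $Q\subset\PP^{2n}$ be the
irreducible cone $q=0$. As $\MM$ is movable, $M$ contains no component
of $\pi^{-1}(Q)$, so $Q\not\subset\pi(M)$. Hence some line $L\subset Q$
through $\pi(P)$ is not contained in $\pi(M)$. Let $C$ be the
scheme-theoretic preimage of $L$. Then $H\cdot C=3$. Every component of
$C$ maps onto $L$, so none of them lies in $M$.

Let $t$ be a linear coordinate on $L$ centred at $\pi(P)$. Since $q$
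vanishes on $L$, equation \eqref{eq:local} shows that near $P$ the
curve $C$ is a plane curve $y^3=t^3u(t)$ for some polynomial $u$. It
has multiplicity $3$ at $P$, while $M$ is cut out by a polynomial of
order $m$ at $P$. Therefore
$$
3d=M\cdot C\ge(M\cdot C)_P\ge 3m,
$$
contrary to $m>d$.
\end{proof}

We may now apply Theorem~\ref{thm:4d2} on the smooth locus of $X$. In
particular, $\mult_Z(\MM)>d$.

\begin{lemma}
\label{lem:smooth}
The centre $Z$ has codimension two.
\end{lemma}

\begin{proof}
Suppose that its codimension is at least $3$, and choose $P\in Z$ at
which $X$ is smooth. Take general $M_1,M_2\in\MM$, and let
$H_1,\ldots,H_{2n-2}$ be the pull-backs of general hyperplanes through
$\pi(P)$. All these divisors have only finitely many common points,
because $\pi$ is finite. By Theorem~\ref{thm:4d2},
$$
3d^2=M_1\cdot M_2\cdot H_1\cdots H_{2n-2}
\ge\mult_P(M_1\cdot M_2)>4d^2,
$$
which is absurd.
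\end{proof}

\begin{lemma}
\label{lem:codim2}
One has $\mult_Z(\MM)\le d$.
\end{lemma}

\begin{proof}
Suppose the contrary. Let $V$ be the preimage of a general linear
subspace $\PP^3\subset\PP^{2n}$, and keep the notation $H$ for
pull-backs of a hyperplane. The surface $S\cap\PP^3$ is smooth, so $V$
is a smooth threefold with $K_V\sim(2n-4)H$. The system $\MM|_V$ is
movable, and it has multiplicity $m>d$ along an irreducible curve
$C\subset Z\cap V$. Put $e=H\cdot C$. For general $M_1,M_2\in\MM|_V$ we
have
$$
3d^2=H\cdot M_1\cdot M_2\ge m^2e,
$$
so $e\le 2$.

The function field of $C$ is generated over that of $\pi(C)$ by a cube
root, so $\pi|_C$ has degree $1$ or $3$. As $e\le 2$, the degree is $1$
and $\pi(C)$ is a line or a smooth conic. Hence $C\to\pi(C)$ is an
isomorphism. Lines and conics are projectively normal, so $y|_C=h|_C$
for some form $h$ of degree $n$ on $\PP^3$. In other words, $C$ is the
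graph of $h$ over $\pi(C)$. It is therefore cut out on $V$, as a
scheme, by $y-h$ and the two equations of $\pi(C)$. These three
equations have degrees $n$, $1$ and $e$, all at most $n$. Since $|H|$
is free, the sheaf $\mathcal{I}_C(nH)$ is globally generated.

Blow up $C$ in $V$, and let $E$ be the exceptional divisor. We have
just shown that $nH-E$ is nef. The curve $C$ is smooth and rational, so
$$
H^3=3,\quad H^2\cdot E=0,\quad H\cdot E^2=-e,\quad
E^3=2+K_V\cdot C=2+(2n-4)e.
$$
The proper transforms of $M_1$ and $M_2$ have class $dH-mE$ and no
common component. Using $e\ge 1$ and $m>d$, we obtain
\begin{align*}
0\le(dH-mE)^2\cdot(nH-E)&=3nd^2-2edm-\big(2+(3n-4)e\big)m^2\\
&<3nd^2-2d^2-(3n-2)d^2=0,
\end{align*}
which is absurd.
\end{proof}

Lemma~\ref{lem:codim2} contradicts the inequality $\mult_Z(\MM)>d$.
Hence $X$ is birationally superrigid. It is nonrational, because
$\PP^{2n}$ is birational to $\PP^1\times\PP^{2n-1}$.

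\section{Birational automorphisms.}
\label{sec:aut}

It remains to describe $\mathrm{Bir}(X)=\mathrm{Aut}(X)$, which is done
by standard arguments. This group preserves the ample line bundle
$\OO_X(-K_X)$, so it is a linear algebraic group. If it were infinite,
it would contain $\mathbb{G}_a$ or $\mathbb{G}_m$. By Rosenlicht's
theorem \cite{Ro}, the general orbits of an algebraic group action are
the fibres of a rational map. Thus $X$ would be birational to a
fibration into rational curves, contrary to superrigidity. So
$\mathrm{Bir}(X)$ is finite.

We have $\pi_*\OO_X=\OO\oplus\OO(-n)\oplus\OO(-2n)$ and $n\ge 2$, so
$x_0,\ldots,x_{2n}$ form a basis of $H^0(X,-K_X)$. Hence $\pi$ is the
anticanonical morphism, and every automorphism of $X$ descends to
$\PP^{2n}$ and preserves the branch divisor. This gives an exact
sequence
$$
1\longrightarrow\ZZ_3\longrightarrow\mathrm{Aut}(X)\longrightarrow
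\{\gamma\in\mathrm{PGL}_{2n+1}(\CC)\mid\gamma(S)=S\},
$$
where $\ZZ_3$ is the Galois group of $\pi$. By the theorem of Matsumura
and Monsky (see \cite{MM} and \cite{Po}), a general hypersurface of
degree at least $3$ and dimension at least $2$ is preserved by no
nontrivial projective transformation. So $\mathrm{Bir}(X)\cong\ZZ_3$
for general $S$. This completes the proof of Theorem~\ref{thm:main}.

\end{document}
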